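\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{theo}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{rem}[Def]{Remark}
\newtheorem{hyp}[Def]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ce}{\mathscr C}
\newcommand{\De}{\mathscr D}
\newcommand{\E}{\mathcal E}
\newcommand{\TE}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ko}{K^{(0)}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Sharp Agmon-type estimates for jump processes]{Sharp Agmon-type estimates for jump processes beyond the cut locus}
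\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study, as $\ep\to0$, the low lying eigenfunctions of generators of reversible jump processes in $\R^n$ with a potential. Klein, L\'eonard and Rosenberger proved decay like $e^{-d/\ep}$, up to a polynomial factor, if the Finsler distance $d$ is $\Ce^2$. For Lipschitz $d$ they obtained $e^{-(1-\alpha)d/\ep}$ with fixed $\alpha>0$. We show that for Lipschitz $d$ one can take $\alpha=O(\omega(\ep))$, where $\omega$ is the modulus of continuity of the jump kernel. For Lipschitz kernels this gives the polynomial bound across the cut locus, with an explicit exponent. Examples show that this exponent and the order of $\alpha$ are optimal. In particular, a polynomial bound holds for all kernels with modulus $\omega$ if and only if $\omega(t)=O(t\log\frac1t)$.
\end{abstract}

\maketitle

\section{Introduction}

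We prove weighted $L^2$-estimates with optimal weights for the generators $H_\ep$ of a family of killed jump processes with jumps of size $O(\ep)$. Agmon's method \cite{agmon} obtains such estimates from the positivity of a conjugated quadratic form. For the Schr\"odinger operator it works with any Lipschitz weight. Helffer and Sj\"ostrand \cite{hesjo} could therefore show that low lying eigenfunctions decay like $e^{-d/\ep}$ up to a power of $\ep$, whether or not the Agmon distance $d$ is smooth. This precision is needed in the analysis of tunneling.

For non-local operators $d$ is a Finsler distance, and the known results depend on its regularity. Klein and Rosenberger \cite{KR} proved the estimate with polynomial loss on the lattice $\ep\Z^n$, in regions where $d$ is $\Ce^2$. Their comparison of eigenfunctions with WKB expansions \cite{KR2} also takes place in such regions. Klein, L\'eonard and Rosenberger \cite{KLR} treated jump processes in $\R^n$. They obtained a polynomial loss for $d\in\Ce^2$, and a loss $e^{\alpha d/\ep}$ with any fixed $\alpha>0$ if the domain meets the cut locus. Kameoka's estimate for discrete Schr\"odinger operators at general energies \cite{kam} has an exponential loss of the same kind. We determine the true size of this loss in the setting of \cite{KLR}.

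Put $Y=\R^n\times(\R^n\setminus\{0\})$ and $\iota_\ep(x,\gamma)=(x+\ep\gamma,-\gamma)$. On the real space $L^2(\R^n)$ we consider, for $0<\ep\le\ep_0\le 1$, the forms
\begin{align}
\E_\ep(u,v)&=\TE_\ep(u,v)+\int V_\ep uv\,dx,\nonumber\\
\TE_\ep(u,v)&=\frac12\int_Y\bigl(u(x)-u(x+\ep\gamma)\bigr)\bigl(v(x)-v(x+\ep\gamma)\bigr)K_\ep(x,d\gamma)\,dx.\label{form}
\end{align}
For a signed measure $\nu$ on $\R^n\setminus\{0\}$ we write $\|\nu\|_c=\int|\gamma|^2e^{c|\gamma|}\,|\nu|(d\gamma)$. Our first assumption collects Hypotheses 1.1 and 1.2 of \cite{KLR}, without their smoothness condition on $R_1$.

\begin{hyp}\label{H1}
\begin{enumerate}
\item $K_\ep$ is a positive measurable kernel, and the measure $K_\ep(x,d\gamma)\,dx$ is invariant under $\iota_\ep$.
\item There is a positive kernel $\Ko$ such that for every $c>0$, uniformly in $x$ and $\ep$,
\[
\|\Ko(x,\cdot)\|_c\le C_c,\qquad \|K_\ep(x,\cdot)-\Ko(x,\cdot)\|_c\le C_c\,\ep .
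\]
The matrix $M(x)=\frac12\int\gamma\gamma^T\Ko(x,d\gamma)$ is positive definite for every $x$.
\item $V_\ep=V_0+R_1(\cdot\,;\ep)\ge0$ is measurable, with $R_1=O(\ep)$ locally uniformly. The function $V_0\ge0$ is $\Ce^2$. It has finitely many zeros, the wells, and $D^2V_0>0$ at each of them.
\end{enumerate}
\end{hyp}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies $\omega(st)\le\max(1,s)\,\omega(t)$, and $t\le C\omega(t)$ for $t\le1$.

\begin{hyp}\label{H2}
There is a modulus $\omega$ such that for every $c>0$, locally uniformly in $x$ and $y$,
\[
\|\Ko(x,\cdot)-\Ko(y,\cdot)\|_c\le C\,\omega(|x-y|).
\]
\end{hyp}

This only says that $\Ko$ is continuous for each norm $\|\cdot\|_c$, which is how the continuity assumption of \cite[Theorem 1.6]{KLR} is used there. Indeed, if $\omega_k$ is a bounded modulus for $c=k$ and $|x|,|y|\le k$, then $\omega=\sum_k2^{-k}\omega_k/\sup\omega_k$ will do. We set
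\[
\tilde t_0(x,\xi)=\int\bigl(\cosh(\gamma\cdot\xi)-1\bigr)\Ko(x,d\gamma).
\]

\begin{hyp}\label{H3}
$\Sigma\subset\R^n$ is open and bounded. The set $Z$ of wells in $\overline\Sigma$ is non-empty and contained in $\Sigma$. The function $d:\R^n\to[0,\infty)$ is Lipschitz, vanishes on $Z$ and satisfies
\begin{equation}\label{eik}
\tilde t_0(x,\nabla d(x))\le V_0(x)+C\omega(\dist(x,\Sigma))\qquad\text{for almost all }x.
\end{equation}
\end{hyp}

Condition \eqref{eik} holds if the eikonal inequality $\tilde t_0(x,\nabla d)\le V_0$ holds almost everywhere in a neighborhood of $\overline\Sigma$, as is also needed to mollify $d$ in \cite{KLR}. It also holds if the eikonal inequality holds in $\Sigma$ and $d$ is $\Ce^2$ near $\overline\Sigma$. We allow several wells, and we require neither smoothness of $d$ nor the eikonal equation near them.

The main example is the Finsler distance $d_F(x)$ from $Z$ to $x$ for the length element
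\[
\ell(x,v)=\max\{\xi\cdot v\mid\tilde t_0(x,\xi)\le V_0(x)\}.
\]
Since $\ell$ is upper semicontinuous, $d_F$ is locally Lipschitz, and $\nabla d_F(x)\cdot v\le\ell(x,v)$ for all $v$ wherever $d_F$ is differentiable. By convexity of $\tilde t_0(x,\cdot)$ this is the eikonal inequality. Thus $d_F$, cut off far from $\Sigma$, always satisfies Hypothesis \ref{H3}. Integration along curves shows that $d_F$ dominates every $\Ce^1$-solution of the eikonal inequality on $\R^n$ which vanishes on $Z$. Applying this to a small multiple of a cut-off of $V_0$ gives $d_F\ge cV_0$ on $\Sigma$.

\begin{Def}\label{Defop}
Extend functions in $L^2(\Sigma)$ by zero. Restrict $\E_\ep$ either to all such functions of finite energy, or to the closure of $\Ce_0^\infty(\Sigma)$ in the form norm. We write $H_\ep^\Sigma$ for the self adjoint operator in $L^2(\Sigma)$ given by either closed form. The regional form $\TE_\ep^\reg$ and the operators $H_\ep^\reg$ are defined in the same way, with the integral in \eqref{form} restricted to $x,\,x+\ep\gamma\in\Sigma$.
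\end{Def}

The operators $H_\ep^\Sigma$ are the Neumann and Dirichlet operators of \cite[Definition 1.3]{KLR}. The computations in \cite{KLR} use the regional form, which omits the killing caused by jumps out of $\Sigma$, so we treat both versions. Norms without index are taken in $L^2(\Sigma)$.

Let $\lambda>0$ be the smallest harmonic frequency: $\lambda^2$ is the smallest eigenvalue of the matrices $\frac12M(z)D^2V_0(z)$, $z\in Z$. For $R_0>0$ put
\[
\mu=\lim_{\varrho\to0}\,\liminf_{\ep\to0}\,\inf_{\dist(x,Z)<\varrho}\frac{R_1(x;\ep)}{\ep},
\qquad B_*=\max\Bigl\{0,\frac{R_0-\mu}{4\lambda}\Bigr\}.
\]
For given $B$ our weights are
\[
w_\alpha=\bigl(1+\tfrac d\ep\bigr)^{-B}e^{(1-\alpha)d/\ep}.
\]

\begin{theo}\label{main}
Assume Hypotheses \ref{H1}--\ref{H3}, and fix $R_0>0$ and $B>B_*$. There are $A,C,\ep_1>0$ such that for all $\ep\le\ep_1$, $\alpha\in[A\omega(\ep),\frac14]$, $E\le\ep R_0$ and real $u\in\De(H_\ep^\Sigma)$
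\begin{equation}\label{est}
\|w_\alpha u\|\le C\Bigl[\ep^{-1}\bigl\|w_\alpha(H_\ep^\Sigma-E)u\bigr\|+\|u\|\Bigr].
\end{equation}
\end{theo}

\begin{cor}\label{cor}
Assume Hypotheses \ref{H1}--\ref{H3}, fix $R_0>0$ and let $\ep$ be small.
\begin{enumerate}
\item If $\omega(t)=t$, then \eqref{est} holds with $\alpha=0$ for every $B>B_*$. In particular, eigenfunctions with eigenvalue $E\le\ep R_0$ satisfy
\begin{equation}\label{poly}
\bigl\|\bigl(1+\tfrac d\ep\bigr)^{-B}e^{d/\ep}u\bigr\|\le C\|u\|.
\end{equation}
\item If $\omega(t)=O(t\log\frac1t)$ as $t\to0$, then \eqref{poly} holds for some $B$.
\end{enumerate}
\end{cor}

Part (a) is the conclusion of \cite[Theorem 1.5]{KLR}, now valid across the cut locus and with an explicit exponent. For a kernel which is H\"older continuous of order $s<1$, Theorem \ref{main} gives the loss $\exp(C\ep^{s-1})$. The next theorem shows that none of these bounds can be improved within the class of operators considered.

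\begin{theo}\label{sharp}
Let $n=2$. In each of the following cases there are data satisfying Hypotheses \ref{H1}--\ref{H3}, with one well and smooth $R_1$, a number $R_0$, a sequence $\ep_k\to0$, and normalized eigenfunctions $u_k$ of $H^\Sigma_{\ep_k}$ with eigenvalue $\ep_kR_0$, which have the stated properties.
\begin{enumerate}
\item Let $b\ge\frac12$ be given. Then $K_\ep$ is constant, $d$ is smooth, $B_*=b$, and
\[
\bigl\|\bigl(1+\tfrac d{\ep_k}\bigr)^{-B_*}e^{d/\ep_k}u_k\bigr\|^2\ge c\log\tfrac1{\ep_k}.
\]
\item Let a modulus $\omega$ and a non-decreasing $\alpha:(0,1)\to[0,1]$ be given, with
\begin{equation}\label{liminf}
\liminf_{\ep\to0}\frac{\alpha(\ep)+\ep\log\frac1\ep}{\omega(\ep)}=0.
\end{equation}
Then $\Ko$ has the modulus $\omega$, $d=d_F$ on $\Sigma$, and for every $p>0$
\[
\ep_k^p\,\bigl\|e^{(1-\alpha(\ep_k))d/\ep_k}u_k\bigr\|\longrightarrow\infty .
\]
\end{enumerate}
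The same holds for $H_\ep^\reg$.
\end{theo}

Taking $\alpha=0$ in (b) shows that the condition in Corollary \ref{cor}(b) is necessary. So \eqref{poly} fails in general for continuous kernels, and even for H\"older continuous ones. For the regional operators we prove the following.

\begin{theo}\label{regional}
Assume Hypotheses \ref{H1}--\ref{H3}, and fix $R_0>0$ and $B>B_*$. There are $A,C,\ep_1>0$ and numbers $1\le r_\ep=o(\log\frac1\ep)$ such that for all $\ep\le\ep_1$, $\alpha\in[A\omega(r_\ep\ep),\frac14]$, $E\le\ep R_0$ and real $u\in\De(H_\ep^\reg)$
\begin{equation}\label{estreg}
\bigl\|e^{-Cr_\ep\sqrt{V_0}}w_\alpha u\bigr\|\le C\Bigl[\ep^{-1}\bigl\|e^{Cr_\ep\sqrt{V_0}}w_\alpha(H_\ep^\reg-E)u\bigr\|+\|u\|\Bigr].
\end{equation}
If the measures $\Ko(x,\cdot)$ are supported in a fixed ball, then $r_\ep$ is bounded, and Theorem \ref{main} and Corollary \ref{cor} hold for $H_\ep^\reg$. For any range of the jumps, if $\omega(t)=t$ and $d\ge cV_0$ on $\Sigma$ (for instance $d=d_F$), then the eigenfunctions of $H_\ep^\reg$ with $E\le\ep R_0$ satisfy \eqref{poly} for every $B>B_*$.
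\end{theo}

\begin{rem}
We do not decide whether the factor $r_\ep$ is needed for regional forms with unbounded jumps. Also, \cite[Theorem 1.5]{KLR} assumes no continuity of $\Ko$, so for rough kernels with $d\in\Ce^2(\overline\Sigma)$ it is not superseded by our results.
\end{rem}

\begin{rem}
Suppose that $K_\ep(x,\cdot)$ is supported in $\Z^n$ and that $K_\ep(x,\{\gamma\})=K_\ep(x+\ep\gamma,\{-\gamma\})$ for all $x$ and $\gamma$. The proof of Theorem \ref{regional} estimates each jump separately and then uses only reversibility. Hence that theorem also holds in $\ell^2(\Sigma\cap\ep\Z^n)$, with or without the killing term. For such difference operators it removes the assumption $d\in\Ce^2(\overline\Sigma)$ from the eigenfunction estimate of \cite{KR}.
\end{rem}

The difficulty is that a difference quotient of $d$ averages $\nabla d$ along a segment which depends on the jump, so that the eikonal inequality cannot be applied to it. As in \cite[Lemma 2.7]{KLR}, we mollify $d$ and use Jensen's inequality. (Regularizations of Lipschitz weights which depend on the small parameter appear in \cite{GM}.) But mollification at scale $\delta$ followed by Taylor expansion gives errors $\omega(\delta)+\ep/\delta$, which are at best of order $\sqrt\ep$. Instead we mollify at the scale of the jumps, with a band-limited kernel, and do not expand. In the spirit of the Schur test, the cost of each jump is divided unequally between its endpoints. For jumps of bounded length this can be done so that every point sees the same average of $\nabla d$ in all directions. The remaining long jumps are absorbed by the kinetic energy and by the gain in Jensen's inequality. Finally, our weight combines the logarithmic correction of \cite{hesjo} with a factor $1-\alpha$ tending to one. A factor $1-O(\ep)$ is used in \cite{GMR} to obtain small powers of $\ep^{-1}$ for one-dimensional Schr\"odinger operators.

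\section{Preliminary Results}

In this section and the next we assume Hypotheses \ref{H1}--\ref{H3}. Lemmata \ref{LK} and \ref{Ld} concern $\Ko$ and $d$. Lemmata \ref{Lcosh}--\ref{Ltail} lead to Proposition \ref{key}, a lower bound for the conjugated form with an arbitrary Lipschitz weight. We write $\jap z=(1+|z|^2)^{1/2}$, $K_0=\Ko$ and $q(x)=\min\{1,\dist(x,Z)^2\}$. Note that $q$ and $V_0$ are comparable on $\Sigma$.

\begin{Lem}\label{LK}
\begin{enumerate}
\item $\Ko(x,\cdot)$ is invariant under $\gamma\mapsto-\gamma$ for every $x$.
\item There are $r_0\ge1$ and $c_0>0$ such that, with $S=\{r_0^{-1}\le|\gamma|\le r_0\}$,
\[
\int_S(\gamma\cdot\zeta)^2\Ko(x,d\gamma)\ge4c_0|\zeta|^2\qquad(x\in\overline\Sigma,\ \zeta\in\R^n).
\]
\item For $c>0$, $\ep',\ep''\in[0,\ep_0]$ with $\ep',\ep''\le\delta\le1$, $x\in\overline\Sigma$ and $y\in\R^n$,
\[
\|K_{\ep'}(x,\cdot)-K_{\ep''}(y,\cdot)\|_c\le C_c\,\omega(\delta)\jap{(x-y)/\delta}.
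\]
\item $\tilde t_0(x,\xi)\ge\xi\cdot M(x)\xi$, and $\tilde t_0(x,s\xi)\le s^2\tilde t_0(x,\xi)$ for $|s|\le1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a): For $h\in\Ce^1_0(Y)$ we have $\int(h-h\circ\iota_\ep)K_\ep(x,d\gamma)dx=0$. Letting $\ep\to0$ gives $\int(h(x,\gamma)-h(x,-\gamma))\Ko(x,d\gamma)dx=0$. Take $h$ of product form and use the continuity in $x$.

(b): The sets of $x$ where $\int_{1/r\le|\gamma|\le r}\gamma\gamma^T\Ko(x,d\gamma)$ is positive definite are open, increase with $r$, and cover the compact set $\overline\Sigma$.

(c): We have $\|\Ko(x,\cdot)-\Ko(y,\cdot)\|_c\le C\omega(|x-y|)$, by Hypothesis \ref{H2} if $|x-y|\le1$ and by boundedness otherwise. Now use Hypothesis \ref{H1}(b), $\delta\le C\omega(\delta)$ and $\omega(|x-y|)\le\omega(\delta)\jap{(x-y)/\delta}$.

(d) follows from the power series of $\cosh$.
\end{proof}

\begin{Lem}\label{Ld}
$|\nabla d|^2\le Cq$ almost everywhere. For every $\lambda'<\lambda$ we have $2\lambda'd\le V_0$ in a neighborhood of $Z$.
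\end{Lem}

\begin{proof}
Away from $Z$ the first claim holds because $d$ is Lipschitz. Let $0$ be a well in $Z$, and put $M=M(0)$ and $Q=\frac12D^2V_0(0)$. By \eqref{eik}, Lemma \ref{LK}(d) and the continuity of $M(\cdot)$,
\[
\nabla d(y)\cdot M\nabla d(y)\le(1+o(1))\,y\cdot Qy\qquad\text{for almost all } y,\text{ as }y\to0.
\]
This proves the first claim. Moreover $\lambda^2\,x\cdot M^{-1}x\le x\cdot Qx$. So along almost every ray
\[
d(x)=\int_0^1x\cdot\nabla d(tx)\,dt\le\frac{1+o(1)}2(x\cdot M^{-1}x)^{\frac12}(x\cdot Qx)^{\frac12}\le\frac{1+o(1)}{2\lambda}V_0(x).
\]
By continuity this holds on all rays.
\end{proof}

The next inequality divides the cost of a jump between its endpoints. The parameter $b$ is free.

\begin{Lem}\label{Lcosh}
For all real $s,b,v,v'$
\[
v^2+v'^2-2vv'\cosh s\ge\frac{(v-v')^2}{\cosh s}-\bigl(\cosh(s+b)-1\bigr)v^2-\bigl(\cosh(s-b)-1\bigr)v'^2 .
\]
\end{Lem}

\begin{proof}
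With $\eta=1/\cosh s$, the difference of the two sides is the quadratic form of
\[
\begin{pmatrix}\cosh(s+b)-\eta&\eta-\cosh s\\ \eta-\cosh s&\cosh(s-b)-\eta\end{pmatrix}.
\]
The diagonal entries are non-negative. Since $\cosh(s+b)\cosh(s-b)=\cosh^2s+\sinh^2b$, the determinant is $\sinh^2b-2\cosh b+2=(\cosh b-1)^2\ge0$.
\end{proof}

\begin{Lem}\label{Lj}
Let $N=n+4$. There are an even smooth probability density $j$ with $C^{-1}\jap z^{-N}\le j(z)\le C\jap z^{-N}$, and real functions $k_e(z)$, $g_e(z)$, continuous in $z\in\R^n$ and $|e|\le1$, such that
\begin{gather}
\int k_e=1,\qquad\tfrac12j\le k_e\le\tfrac32j,\qquad k_e+k_{-e}=2j,\label{k1}\\
k_e(z)+k_{-e}(z+e)=2\int_0^1j(z+te)\,dt,\label{k2}\\
e\cdot\nabla j(z)=g_e(z+e)-g_e(z),\qquad|g_e|\le Cj.\label{k3}
\end{gather}
\end{Lem}

\begin{proof}
Take a real even Schwartz function $h\ne0$ with $\hat h$ supported in $|\eta|\le\frac12$. Let $j$ be $\jap\cdot^{-N}*h^2$, normalized to mass one. Then $\hat j$ is supported in $|\eta|\le1$. By Peetre's inequality, $j$ is comparable to $\jap\cdot^{-N}$, and
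\[
|f*j|\le Cj\int|f(z)|\jap z^Ndz .
\]
Fix an even real $\chi\in\Ce_0^\infty(\{|\eta|<2\})$ which equals $1$ on the unit ball. For $m$ smooth on $(-2\pi,2\pi)$ and $|e|\le1$, define $m(e\cdot D)j$ by its Fourier transform $m(e\cdot\eta)\chi(\eta)\hat j(\eta)$. The functions $m(e\cdot\eta)\chi(\eta)$ are bounded in the Schwartz space. Hence $|m(e\cdot D)j|\le Cj$, and $|m(e\cdot D)j|\le C|e|j$ if $m(0)=0$. We use
\[
m_1(\theta)=i\Bigl(\frac2\theta-\cot\frac\theta2\Bigr),\qquad m_2(\theta)=\frac{i\theta}{e^{i\theta}-1}.
\]
Both satisfy $m(-\theta)=\overline{m(\theta)}$ and so produce real functions. The function $g_e=m_2(e\cdot D)j$ satisfies \eqref{k3}.

Put $k_e=j+m_1(e\cdot D)j$. Since $m_1$ is odd, $\int k_e=1$ and $k_e+k_{-e}=2j$. After Fourier transformation, \eqref{k2} is the identity
\[
\bigl(1+m_1(\theta)\bigr)+e^{i\theta}\bigl(1-m_1(\theta)\bigr)=2\,\frac{e^{i\theta}-1}{i\theta},
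\]
which follows from $-i\cot\frac\theta2=(e^{i\theta}+1)/(e^{i\theta}-1)$. Finally, $|k_e-j|\le\frac12j$ for $|e|\le e_0$, with some $e_0\in(0,1]$. Dilating all functions and the parameter $e$ by $1/e_0$ gives the lemma.
\end{proof}

We fix notation for the rest of this section. Let $r\ge r_0$ and $\delta=r\ep\le1$, and put $j_\delta(z)=\delta^{-n}j(z/\delta)$ and $j_\delta^+(z)=\jap{z/\delta}j_\delta(z)$. Peetre's inequality gives
\begin{equation}\label{peetre}
j_\delta(z+h)\le C\jap{h/\delta}^Nj_\delta(z),\qquad j^+_\delta(z+h)\le C\jap{h/\delta}^Nj^+_\delta(z).
\end{equation}
Let $\varphi:\R^n\to\R$ have Lipschitz constant at most $L$, and let $\xi$ be a Borel version of $\nabla\varphi$ with $|\xi|\le L$. Define
\begin{gather*}
\psi=\varphi*j_\delta,\qquad\cP(x)=\int\tilde t_0(y,\xi(y))j_\delta(x-y)\,dy,\qquad\cN=|\xi|^2*j_\delta^+,\\
\Theta(x)=\int|\xi(y)-\nabla\psi(x)|^2j_\delta(x-y)\,dy,\qquad
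\tau(r)=\sup_{x\in\Sigma}\int_{|\gamma|>r}e^{(L+1)|\gamma|}\Ko(x,d\gamma),\\
f(y,\gamma)=\cosh(\gamma\cdot\xi(y))-1\le|\gamma|^2e^{L|\gamma|}|\xi(y)|^2 .
\end{gather*}
The contribution of the long jumps will be
\[
\cR(x)=\int_0^1\!\int_{\R^n}\!\int_{|\gamma|>r}f(y,\gamma)\bigl[j_\delta(x-y+t\ep\gamma)-j_\delta(x-y)\bigr]\Ko(x,d\gamma)\,dy\,dt .
\]
By \eqref{peetre},
\begin{equation}\label{crude}
|\cR|\le C\tau(r)\cN\quad\text{on }\Sigma.
\end{equation}
Let $v\in L^2(\Sigma)$ be real and of finite energy for the form under consideration, and put
\[
\Gamma(x)=\int_S\bigl(v(x+\ep\gamma)-v(x)\bigr)^2K_\ep(x,d\gamma),\qquad x\in\R^n.
\]
Constants may depend on $L$, but not otherwise on $\varphi$, and not on $\ep$, $r$ or $v$.

Multiplication by a smooth function $h$ preserves all the form domains of Definition \ref{Defop}. Indeed, we may take $h$ compactly supported. It preserves $\Ce^\infty_0(\Sigma)$, and it is bounded in the form norm because
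\[
(h'v'-hv)^2\le2h'^2(v'-v)^2+2v^2(h'-h)^2,
\]
where a prime denotes the value at $x+\ep\gamma$. This applies to $h=e^{\pm\psi/\ep}$.

\begin{Lem}\label{Ledge}
With $c_1=(2\cosh Lr_0)^{-1}$,
\[
\TE_\ep(e^{-\psi/\ep}v,e^{\psi/\ep}v)\ge c_1\int\Gamma\,dx-\int_\Sigma\bigl(\cP+C\omega(\delta)\cN-c_0\Theta+\cR\bigr)v^2\,dx .
\]
Without the term containing $\Gamma$, the same holds for $\TE_\ep^\reg$.
\end{Lem}

\begin{proof}
Define probability densities
\[
k^\gamma(z)=\begin{cases}\delta^{-n}k_{\gamma/r}(z/\delta),&|\gamma|\le r,\\[2pt] \int_0^1j_\delta(z+t\ep\gamma)\,dt,&|\gamma|>r.\end{cases}
\]
For every $\gamma$, by Lemma \ref{Lj} and \eqref{peetre},
\begin{equation}\label{kg}
k^\gamma(z)+k^{-\gamma}(z+\ep\gamma)=2\int_0^1j_\delta(z+t\ep\gamma)\,dt,\qquad k^\gamma\le C\jap\gamma^Nj_\delta .
\end{equation}
Set
\[
s(x,\gamma)=\frac{\psi(x+\ep\gamma)-\psi(x)}\ep,\qquad\tilde s(x,\gamma)=\int\gamma\cdot\xi(y)\,k^\gamma(x-y)\,dy .
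\]
Since $s=\int_0^1\gamma\cdot(\xi*j_\delta)(x+t\ep\gamma)\,dt$, the identity in \eqref{kg} says that $\tilde s-\tilde s\circ\iota_\ep=2s$. Thus, if $\tilde s=s+b$, then $\tilde s\circ\iota_\ep=-(s-b)$.

The integrand of $2\TE_\ep(e^{-\psi/\ep}v,e^{\psi/\ep}v)$ is $v^2+v'^2-2vv'\cosh s$, with $v=v(x)$ and $v'=v(x+\ep\gamma)$. We apply Lemma \ref{Lcosh}, integrate, and use the invariance under $\iota_\ep$ in the term containing $v'^2$. As $|s|\le L|\gamma|$, this gives
\begin{equation}\label{edge}
\TE_\ep(e^{-\psi/\ep}v,e^{\psi/\ep}v)\ge c_1\int\Gamma\,dx-\int_\Sigma v(x)^2\int\bigl(\cosh\tilde s(x,\gamma)-1\bigr)K_\ep(x,d\gamma)\,dx .
\end{equation}
The regional domain of integration is also invariant under $\iota_\ep$, and $\cosh\tilde s\ge1$. So \eqref{edge} without $\Gamma$ holds for $\TE_\ep^\reg$.

It remains to bound the inner integral for $x\in\Sigma$. From $\cosh t\ge\cosh\tilde s+(t-\tilde s)\sinh\tilde s+\frac12(t-\tilde s)^2$ we get
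\begin{equation}\label{jensen}
\cosh\tilde s-1\le\int f(y,\gamma)k^\gamma(x-y)\,dy-\frac12\int\bigl(\gamma\cdot\xi(y)-\tilde s\bigr)^2k^\gamma(x-y)\,dy .
\end{equation}
In particular $\cosh\tilde s-1\le C|\gamma|^2e^{(L+1)|\gamma|}\cN(x)$. So we may replace $K_\ep$ by $\Ko$ with an error at most $C\ep\cN\le C\omega(\delta)\cN$.

For $\gamma\in S$ we have $k^\gamma\ge\frac12j_\delta$, and $\nabla\psi(x)$ is the mean of $\xi$ with respect to $j_\delta(x-\cdot)$. Hence the subtracted term in \eqref{jensen} is at least
\[
\frac14\int\bigl(\gamma\cdot(\xi(y)-\nabla\psi(x))\bigr)^2j_\delta(x-y)\,dy .
\]
By Lemma \ref{LK}(b), its integral against $\Ko(x,d\gamma)$ is at least $c_0\Theta(x)$.

Both $f(y,\cdot)$ and $\Ko(x,\cdot)$ are even, and $k^\gamma+k^{-\gamma}=2j_\delta$ for $|\gamma|\le r$. So the integral of the first term on the right of \eqref{jensen} is exactly
\[
\int\tilde t_0(x,\xi(y))j_\delta(x-y)\,dy+\cR(x).
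\]
By Lemma \ref{LK}(c), replacing $\tilde t_0(x,\cdot)$ by $\tilde t_0(y,\cdot)$ costs at most $C\omega(\delta)\cN(x)$.
\end{proof}

To absorb $\cR$ for a fixed value of $r$, we first show that the kinetic energy controls the gradient of the mollified density $v^2$. The next two lemmata concern the form $\TE_\ep$.

\begin{Lem}\label{Lgrad}
Put $\rho=v^2*j_\delta$ and $\rho^+=v^2*j_\delta^+$. Then everywhere in $\R^n$
\[
\ep|\nabla\rho|\le C\sqrt{\rho\cdot(\Gamma*j_\delta)}+C\omega(\delta)\rho^+ .
\]
\end{Lem}

\begin{proof}
Fix $y$ and a nearest point $y^*\in\overline\Sigma$. Then $|x-y^*|\le2|x-y|$ for $x\in\Sigma$. For $\gamma\in S$, \eqref{k3} gives
\[
\ep\gamma\cdot\nabla\rho(y)=\int\delta^{-n}g_{\gamma/r}\Bigl(\frac{y-x}\delta\Bigr)\bigl(v(x+\ep\gamma)^2-v(x)^2\bigr)dx .
\]
Lemma \ref{LK}(b) implies $|\zeta|\le C\int_S|\gamma\cdot\zeta|\Ko(y^*,d\gamma)$ for all $\zeta$. Therefore
\begin{equation}\label{grad}
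\ep|\nabla\rho(y)|\le C\int_{\R^n\times S}j_\delta(y-x)\,\bigl|v(x+\ep\gamma)^2-v(x)^2\bigr|\,d\nu_0,
\end{equation}
where $\nu_0=\Ko(y^*,d\gamma)\,dx$. Put $\nu_1=K_\ep(x,d\gamma)\,dx$. On $\R^n\times S$ both measures are invariant under $\iota_\ep$, and hence so is $|\nu_0-\nu_1|$. For any invariant positive measure $\nu$ on this set, \eqref{peetre} and $\ep|\gamma|\le\delta$ give
\begin{equation}\label{flip}
\int j_\delta(y-x)v(x+\ep\gamma)^2\,d\nu\le C\int j_\delta(y-x)v(x)^2\,d\nu .
\end{equation}
We insert $\nu_0\le\nu_1+|\nu_0-\nu_1|$ into \eqref{grad}. The $x$-marginal of $\nu_1$ has a bounded density. By the Cauchy--Schwarz inequality and \eqref{flip}, $\nu_1$ contributes at most $C\sqrt{\rho(y)\,\Gamma*j_\delta(y)}$. By Lemma \ref{LK}(c), the $x$-marginal of $|\nu_0-\nu_1|$ has density at most $C\omega(\delta)\jap{(x-y)/\delta}$ on $\Sigma$. By \eqref{flip}, it contributes at most $C\omega(\delta)\rho^+(y)$.
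\end{proof}

\begin{Lem}\label{Ltail}
We have
\[
\Bigl|\int\cR v^2dx\Bigr|\le Ce^{-r}\Bigl(\int\Gamma\,dx+\int\Theta v^2dx\Bigr)+C\omega(\delta)\int\cN v^2dx .
\]
\end{Lem}

\begin{proof}
In the definition of $\cR$ we change $\gamma$ to $-\gamma$, using evenness, and then fix $t\in(0,1]$. By Lemma \ref{LK}(c) and \eqref{peetre}, replacing $\Ko(x,d\gamma)$ by $K_{t\ep}(y,d\gamma)$ costs at most $C\omega(\delta)\cN(x)$. Let $\nu$ be the restriction of $K_{t\ep}(y,d\gamma)\,dy$ to $|\gamma|>r$, and write $y'=y+t\ep\gamma$. After integration against $v(x)^2dx$, it remains to estimate, uniformly in $t$,
\[
I=\int f(y,\gamma)\bigl(\rho(y')-\rho(y)\bigr)d\nu=-\frac12\int\bigl(f(y',\gamma)-f(y,\gamma)\bigr)\bigl(\rho(y')-\rho(y)\bigr)d\nu .
\]
The second equality is the invariance of $\nu$ under $\iota_{t\ep}$. We have
\[
|f(y',\gamma)-f(y,\gamma)|\le|\gamma|^2e^{L|\gamma|}\min\bigl\{|\xi(y')-\xi(y)|,\ |\xi(y)|^2+|\xi(y')|^2\bigr\}.
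\]
By Lemma \ref{Lgrad} and \eqref{peetre},
\[
|\rho(y')-\rho(y)|\le C\jap\gamma^{N+1}\Bigl(\sqrt{\rho(y)\,\Gamma*j_\delta(y)}+\omega(\delta)\rho^+(y)\Bigr).
\]
Consequently
\begin{multline*}
|I|\le C\int e^{(L+1)|\gamma|}\Bigl[\Gamma*j_\delta(y)+|\xi(y')-\xi(y)|^2\rho(y)\\
+\omega(\delta)\bigl(|\xi(y)|^2+|\xi(y')|^2\bigr)\rho^+(y)\Bigr]d\nu .
\end{multline*}
Write $\rho(y)$ and $\rho^+(y)$ as integrals against $v(x)^2dx$, and use
\[
|\xi(y')-\xi(y)|^2\le2|\xi(y)-\nabla\psi(x)|^2+2|\xi(y')-\nabla\psi(x)|^2 .
\]
In the terms containing $\xi(y')$ apply $\iota_{t\ep}$ and \eqref{peetre}. This replaces $\xi(y')$ by $\xi(y)$ at the cost of a factor $C\jap\gamma^N$. Now the integration in $\gamma$ can be done first, and by Hypothesis \ref{H1}(b)
\[
\sup_y\int_{|\gamma|>r}\jap\gamma^Ne^{(L+1)|\gamma|}K_{t\ep}(y,d\gamma)\le Ce^{-r}.
\]
The remaining integrals are $\int\Gamma$, $\int\Theta v^2$ and $\omega(\delta)\int\cN v^2$.
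\end{proof}

\begin{prop}\label{key}
Let $L>0$. There are $r_1\ge r_0$ and $C$ such that for every $\varphi$ with Lipschitz constant at most $L$, and for $r=r_1$,
\begin{equation}\label{keyest}
\TE_\ep(e^{-\psi/\ep}v,e^{\psi/\ep}v)\ge-\int_\Sigma\bigl(\cP+C\omega(\delta)\cN\bigr)v^2dx .
\end{equation}
If $r\ge r_0$ and $\tau(r)\le\ep$, then \eqref{keyest} holds for both $\TE_\ep$ and $\TE_\ep^\reg$, with $C$ independent of $r$.
\end{prop}

\begin{proof}
For the first claim combine Lemmata \ref{Ledge} and \ref{Ltail}, choosing $r_1$ so large that $Ce^{-r_1}\le\min\{c_0,c_1\}$. For the second combine Lemma \ref{Ledge} with \eqref{crude}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{regional}}

Let $L$ be the Lipschitz constant of $d$. For $H=H_\ep^\Sigma$ we take $r=r_1$. For $H=H_\ep^\reg$ we take for $r=r_\ep$ the least integer $r\ge r_0$ with $\tau(r)\le\ep$. Since $\tau(r)\le C_ce^{-cr}$ for every $c$, we have $r_\ep=o(\log\frac1\ep)$. If the jumps of $\Ko$ have bounded range, then $r_\ep$ is bounded. In both cases \eqref{keyest} holds for small $\ep$, and $\delta=r\ep$ satisfies $\delta^2=o(\ep)$.

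We multiply $V_0$ by a cut-off function equal to $1$ near $\overline\Sigma$. This does not change $H$, and \eqref{eik} persists with a larger constant. Since $j$ is even, we then have
\begin{equation}\label{Vmoll}
|V_0*j_\delta-V_0|\le C\delta^2 .
\end{equation}

\smallskip
{\sl Step 1: The weight.}
Since $4\lambda B>R_0-\mu$, we can choose $0<\lambda'<\lambda$, $\mu'<\mu$ and $m\ge\max\{1,4B\}$ with
\[
\kappa:=2\lambda'B\Bigl(2-\frac Bm\Bigr)-R_0+\mu'>0 .
\]
Let $A\omega(\delta)\le\alpha\le\frac14$, where $A$ is chosen below, and put
\[
\varphi=(1-\alpha)d-B\ep\log\Bigl(m+\frac d\ep\Bigr),\qquad\beta=\frac{B\ep}{m\ep+d}\le\frac Bm\le\frac14 .
\]
Then $\nabla\varphi=(1-\alpha-\beta)\nabla d$, so $|\nabla\varphi|\le|\nabla d|$, and
\begin{equation}\label{gain}
1-(1-\alpha-\beta)^2=\alpha(2-\alpha-2\beta)+\beta(2-\beta)\ge\alpha+\Bigl(2-\frac Bm\Bigr)\beta .
\end{equation}
By Lemma \ref{Ld}, and since $\sqrt q$ is $1$-Lipschitz,
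\[
|\varphi(y)-\varphi(x)|\le C|x-y|\bigl(\sqrt{q(x)}+|x-y|\bigr).
\]
Hence $|\psi-\varphi|\le C\delta(\sqrt q+\delta)$. As $e^{\varphi/\ep}$ is comparable to $w_\alpha$,
\begin{equation}\label{compare}
\Bigl|\frac\psi\ep-\log w_\alpha\Bigr|\le C+Cr\sqrt{V_0}\qquad\text{on }\Sigma .
\end{equation}

\smallskip
{\sl Step 2: The effective potential.}
Put $\cW=V_\ep-E-\cP-C\omega(\delta)\cN$, with $C$ from \eqref{keyest}. We show that there are $A,T,c,C>0$ such that for small $\ep$
\begin{equation}\label{W}
\cW\ge c\,\ep-C\ep\,\mathbf 1_{\{\dist(\cdot,Z)<T\sqrt\ep\}}\qquad\text{on }\Sigma .
\end{equation}

Let $x\in\Sigma$. Since $j$ has a finite third moment, $q*j_\delta^+(x)\le C(q(x)+\delta^2)$. By Lemma \ref{Ld} the same bound holds for $\cN(x)$. As $q$ is bounded below outside $\Sigma$, we also have
\[
\omega(\dist(y,\Sigma))\le C\omega(\delta)\jap{(x-y)/\delta}q(y)\qquad(y\in\R^n).
\]
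Thus \eqref{eik} and Lemma \ref{LK}(d) give
\[
\cP+C\omega(\delta)\cN\le\bigl((1-\alpha-\beta)^2V_0\bigr)*j_\delta+C_1\omega(\delta)V_0+C\delta^2\qquad\text{on }\Sigma,
\]
where $C_1$ does not depend on $A$ or $\alpha$. Take $A\ge2C_1$. By \eqref{Vmoll} and \eqref{gain},
\begin{equation}\label{W2}
\cW\ge R_1-R_0\ep+\frac A2\,\omega(\delta)V_0+\Bigl(2-\frac Bm\Bigr)(\beta V_0)*j_\delta-o(\ep).
\end{equation}
Choose $\varrho>0$ so that the set $\{\dist(\cdot,Z)<2\varrho\}$ lies in $\Sigma$, and so that on this set $2\lambda'd\le V_0$ and, for small $\ep$, $R_1\ge\mu'\ep$.

{\sl Case 1:} $\dist(x,Z)\ge\varrho$. Here $V_0\ge c>0$. Since $\omega(\delta)\ge c\ep$ and $R_1\ge-C\ep$, we get $\cW(x)\ge\ep$ if $A$ is large enough. This fixes $A$.

{\sl Case 2:} $T\sqrt\ep\le\dist(x,Z)<\varrho$, with $T\ge2$. For $|y-x|\le\sqrt\ep$ we have $V_0(y)\ge cT^2\ep$, and therefore
\[
\beta(y)V_0(y)\ge\frac{B\ep V_0(y)}{m\ep+V_0(y)/(2\lambda')}\ge2\lambda'B\ep\,(1-CT^{-2}).
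\]
These $y$ have mass $1-o(1)$ for $j_\delta(x-\cdot)$, because $\delta=o(\sqrt\ep)$. For large $T$ and small $\ep$, \eqref{W2} gives $\cW(x)\ge\kappa\ep/2$.

{\sl Case 3:} $\dist(x,Z)<T\sqrt\ep$. Here \eqref{W2} gives $\cW(x)\ge-C\ep$.

This proves \eqref{W}.

\smallskip
{\sl Step 3: The norm estimate.}
In Case 3 we have $\varphi\le d\le Cq\le C\ep$, and hence $\psi\le C\ep$. Let $u\in\De(H)$ be real and put $v=e^{\psi/\ep}u$. Then $e^{\psi/\ep}v$ lies in the form domain, so \eqref{keyest} and \eqref{W} yield
\[
\bigl\langle e^{\psi/\ep}(H-E)u,v\bigr\rangle\ge\int_\Sigma\cW v^2dx\ge c\ep\|v\|^2-C\ep\|u\|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\|e^{\psi/\ep}u\|\le C\bigl[\ep^{-1}\|e^{\psi/\ep}(H-E)u\|+\|u\|\bigr].
\]
Together with \eqref{compare} this is \eqref{estreg}. If $r$ is bounded, then $\omega(\delta)\le C\omega(\ep)$ and $e^{\psi/\ep}$ is comparable to $w_\alpha$ on $\Sigma$. This gives \eqref{est} after enlarging $A$. It proves Theorem \ref{main}, and its analog for $H_\ep^\reg$ in the case of bounded range.

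\smallskip
{\sl Step 4: Polynomial bounds.}
For Corollary \ref{cor} take $\alpha=A\omega(\ep)$. In case (a), $\alpha d/\ep$ is bounded on $\Sigma$, so $w_\alpha$ is comparable to $w_0$. In case (b) let $D\ge1$ be an upper bound for $d$ on $\Sigma$. By concavity of the logarithm,
\[
\frac{\alpha d}\ep\le Cd\log\frac1\ep\le CD\log\Bigl(1+\frac d\ep\Bigr),
\]
so \eqref{poly} holds with $B+CD$ in place of $B$.

For the last claim of Theorem \ref{regional}, apply \eqref{estreg} with $\alpha=Ar_\ep\ep$ and an exponent $B'\in(B_*,B)$. Since $d\ge cV_0$, we have on $\Sigma$
\[
\frac{\alpha d}\ep+Cr_\ep\sqrt{V_0}\le C'r_\ep\sqrt d\le(B-B')\log\Bigl(1+\frac d\ep\Bigr)+C''.
\]
Indeed, the middle term is bounded where $d\le\sqrt\ep$. Elsewhere it is $o(\log\frac1\ep)$, while $\log(1+d/\ep)\ge\frac12\log\frac1\ep$. This gives \eqref{poly}.\qed

\section{Proof of Theorem \ref{sharp}}

The examples use nearest neighbor jumps, so that a particle never leaves its coset of $\ep\Z^2$. In part (b), the eigenfunctions live on cosets where the jump rate exceeds its local average. Put
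\[
\Sigma=(-\tfrac73,\tfrac73)^2,\quad U(s)=2(\cosh s-1),\quad V_0(x)=U(x_1)+U(x_2),\quad\phi(x)=\tfrac12|x|^2 .
\]
Let $a:\R^2\to[\frac12,1]$ be Lipschitz in $x_1$, uniformly in $x_2$, and let $|a(x)-a(y)|\le C\omega(|x-y|)$. With $\delta_{\pm e_i}$ denoting Dirac masses at the unit vectors, we take
\[
\Ko(x,\cdot)=a(x)(\delta_{e_1}+\delta_{-e_1})+\delta_{e_2}+\delta_{-e_2},\qquad\tilde t_0(x,\xi)=a(x)U(\xi_1)+U(\xi_2).
\]

\begin{Lem}\label{Lex}
Let $\sigma\ge0$ and $\varrho_k\in[1,2]$, and let $\ep_k$ be a strictly decreasing sequence of powers of $\frac12$. Suppose that $a(x)=1$ whenever $x_2\in\ep_k\Z$ and $|x|\le\varrho_k+\ep_k$. Then there are $R_0$, and $K_\ep,V_\ep$ satisfying Hypothesis \ref{H1} with smooth $R_1$ and $R_0-\mu\le2+4\sigma$, with the following property. For large $k$ and $\ep=\ep_k$, the operator $H_\ep^\Sigma$ has a normalized eigenfunction $u_k$ with eigenvalue $\ep R_0$ such that
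\begin{equation}\label{lower}
\int_{|x-z|<\ep^2}u_k^2\,dx\ge c\,\ep\Bigl(1+\frac{|z|^2}\ep\Bigr)^{2\sigma}e^{-2\phi(z)/\ep}\qquad\bigl(z\in\ep\Z^2,\ |z|\le\varrho_k-\sqrt\ep\bigr).
\end{equation}
If $a\equiv1$, then $K_\ep=\Ko$. The same holds for $H_\ep^\reg$.
\end{Lem}

\begin{proof}
{\sl Step 1: An explicit solution.} Let $\ep=\ep_k$ and $Q=\ep+|x|^2$, and put
\[
G(x)=\Bigl(1+\frac{|x|^2}\ep\Bigr)^\sigma e^{-\phi(x)/\ep},\qquad W(x)=\sum_{i,\pm}\Bigl(\frac{G(x\pm\ep e_i)}{G(x)}-1\Bigr).
\]
The quotients equal $e^{\mp x_i-\ep/2}(1+h)^\sigma$, where $h=(\pm2\ep x_i+\ep^2)/Q=O(\sqrt\ep)$. Expanding to second order in $h$ gives, uniformly on $\Sigma$,
\[
W=V_0-\ep\sum_i\cosh x_i-\frac{4\sigma\ep}Q\sum_ix_i\sinh x_i+\frac{4\sigma\ep^2}Q\Bigl(1+(\sigma-1)\frac{|x|^2}Q\Bigr)+O(\ep^{3/2}).
\]
The fourth term is non-negative and $O(\ep)$. Therefore
\begin{equation}\label{Wex}
-\bigl(2+4\sigma+C|x|^2+C\sqrt\ep\bigr)\ep\le W-V_0\le C\ep\qquad\text{on }\Sigma.
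\end{equation}

{\sl Step 2: An eigenfunction on the lattice.} Let $\Lambda=\Sigma\cap\ep\Z^2$. For functions on $\Lambda$, extended by zero, set
\[
(\mathsf TF)(z)=\sum_\pm a(z\pm\tfrac\ep2e_1)\bigl(F(z)-F(z\pm\ep e_1)\bigr)+\sum_\pm\bigl(F(z)-F(z\pm\ep e_2)\bigr).
\]
In the regional case, omit the jumps which leave $\Lambda$. Since $V_0\ge|x|^2$, there is a constant $C_2$ such that $g=C_2\ep\,\mathbf 1_{\{|z|^2\le C_2\ep\}}$ satisfies $W+g\ge\ep$ on $\Lambda$. Let $F$ solve
\[
(\mathsf T+W+g)F=gG\quad\text{on }\Lambda .
\]
Then $F\ge0$ by the maximum principle. As $\mathsf T\ge0$, we have $\sum F^2\le\ep^{-2}\sum(gG)^2\le C/\ep$.

Put $m=\sup_{|x|\ge\varrho_k}G\le C\ep^{-\sigma}e^{-\varrho_k^2/2\ep}$. At lattice points with $|z|<\varrho_k$ all coefficients of $\mathsf T$ equal $1$, so $(\mathsf T+W)G=0$ there. At these points
\[
(\mathsf T+W+g)(F-G+m)=(W+g)m\ge0,
\]
while $F-G+m\ge0$ at the other points of $\Lambda$. The maximum principle gives $F\ge G-m$. Hence
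\begin{equation}\label{FG}
F(z)\ge(1-o(1))G(z)\qquad\text{uniformly for }|z|\le\varrho_k-\sqrt\ep .
\end{equation}
Set $P=W+g\,(1-G/F)$ where $g\ne0$, and $P=W$ elsewhere. Then
\begin{equation}\label{P}
(\mathsf T+P)F=0,\qquad W-o(\ep)\le P\le W+C_2\ep .
\end{equation}

{\sl Step 3: Passage to $\R^2$.} No point of $\ep\Z^2$ lies on $\partial\Sigma$. Choose $0<\eta\le\ep^2$ with $\omega(\eta)\le\ep$, so small that the discs of radius $2\eta$ around the points of $\ep\Z^2$ are disjoint and miss $\partial\Sigma$. Let $\Pi(x)=z$ if $|x-z|<\eta$ for some $z\in\ep\Z^2$, and $\Pi(x)=x$ otherwise. If $\ep$ is not one of the $\ep_k$, let $\Pi$ be the identity. The kernel
\[
K_\ep(x,\cdot)=\sum_\pm a\bigl(\Pi(x)\pm\tfrac\ep2e_1\bigr)\delta_{\pm e_1}+\delta_{e_2}+\delta_{-e_2}
\]
is reversible, because $\Pi(x+\ep e_1)=\Pi(x)+\ep e_1$. It differs from $\Ko$ by $O(\ep)$.

Take $\zeta\in\Ce_0^\infty(\{|x|<2\};[0,1])$ equal to $1$ on the unit disc. Take smooth functions $\theta_k$ with values in $[0,1]$, supported in $|\ep/\ep_k-1|<\frac1{4k}$, with $\theta_k(\ep_k)=1$. With $\Lambda$, $\eta$ and $P$ belonging to $\ep_k$, and summing over large $k$, set
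\[
R_1(x;\ep)=R_0\ep+\sum_k\theta_k(\ep)\sum_{z\in\Lambda}\zeta\Bigl(\frac{x-z}\eta\Bigr)\bigl(P(z)-V_0(x)\bigr).
\]
By \eqref{Wex} and \eqref{P}, $R_1=O(\ep)$ and $\mu\ge R_0-2-4\sigma$, and $V_\ep\ge0$ if $R_0$ is large. For $\ep=\ep_k$ consider the functions which are constant on each disc $|x-z|<\eta$, $z\in\Lambda$, and vanish elsewhere. On these functions the bounded operator $H_\ep^\Sigma$ (or $H_\ep^\reg$) acts as $\mathsf T+P+R_0\ep$. Thus $F$ defines an eigenfunction with eigenvalue $R_0\ep$. After normalization, \eqref{lower} follows from \eqref{FG} and $\sum F^2\le C/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a): Take $a\equiv1$, $\varrho_k=2$, $\ep_k=2^{-k}$ and $\sigma=b-\frac12$. Let $d=\phi$ near $\overline\Sigma$; this function solves the eikonal equation. Here $\lambda=1$, so $B_*\le\sigma+\frac12=b$. By \eqref{lower}, with $\ep=\ep_k$,
\[
\bigl\|\bigl(1+\tfrac d\ep\bigr)^{-b}e^{d/\ep}u_k\bigr\|^2\ge c\,\ep\sum_{z\in\ep\Z^2,\,|z|\le1}\Bigl(1+\frac{|z|^2}\ep\Bigr)^{-1}\ge c'\log\frac1\ep .
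\]
Corollary \ref{cor}(a) (or Theorem \ref{regional}) excludes $B_*<b$, so $B_*=b$.

\smallskip
(b): {\sl Step 1: The jump rate.} For $k\ge1$ let $D_k$ be the disc of radius $2^{-k-3}$ centered at $p_k=(1+2^{-k})(1,1)/\sqrt2$, and put $\varrho_k=1+\frac32\,2^{-k}$. The discs are disjoint, and on them $|x|>1$ and $x_1,x_2\ge\frac12$. Choose $\chi_k\in\Ce_0^\infty(D_k;[0,1])$ equal to $1$ near $p_k$. Put $X(x)=(U'(x_1),U'(x_2))$. Choose a small bump function $h_k^0$, supported where $\chi_k=1$, such that
\[
c_k:=\tfrac12h_k^0(p_k)>0,\qquad X\cdot\nabla h_k^0\le\tfrac12\chi_kU(x_1).
\]
Below, $C_k$ denotes constants which depend on $\chi_k$ and $h_k^0$ but not on the sequence $(\ep_k)$.

Since $\alpha$ is monotone and $\omega$ is concave, \eqref{liminf} also holds along the powers of $\frac12$. So we can choose such powers $\ep_k$ inductively, each as small as we wish depending on $k$, such that $\omega_k=\omega(\ep_k)$ satisfies
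\begin{equation}\label{choice}
c_k\omega_k\ge k\Bigl(\alpha(\ep_k)+\ep_k\log\frac1{\ep_k}\Bigr),\qquad\omega_k\le\tfrac12,\qquad\omega_k\|\nabla\chi_k\|_\infty\le1 .
\end{equation}
Define
\[
a=1-\sum_kb_k,\qquad b_k(x)=\omega_k\chi_k(x)\sin^2(\pi x_2/\ep_k).
\]
Then $|\partial_1b_k|\le1$, $0\le b_k\le\omega_k$ and $|\nabla b_k|\le C\omega_k/\ep_k$. By concavity, $\omega_k\min\{1,t/\ep_k\}\le\omega(t)$. As the supports are disjoint, $a$ is Lipschitz in $x_1$ and has the modulus $\omega$.

If $x_2\in\ep_k\Z$, then $b_l(x)=0$ for $l\ge k$. If $|x|\le\varrho_k+\ep_k$ and $\ep_k$ is small, then $b_l(x)=0$ for $l<k$. So Lemma \ref{Lex} applies, and we use it with $\sigma=0$.

{\sl Step 2: A lower bound for $d_F$.} Put
\[
h_k=h_k^0-\ep_k\,\frac{\chi_kU(x_1)}{4\pi U'(x_2)}\sin\frac{2\pi x_2}{\ep_k}.
\]
Then $|\nabla h_k|\le C_k$, and
\[
X\cdot\nabla h_k\le\tfrac12\chi_kU(x_1)\Bigl(1-\cos\frac{2\pi x_2}{\ep_k}\Bigr)+C_k\ep_k=\omega_k^{-1}b_kU(x_1)+C_k\ep_k .
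\]
On $D_k$ we have $V_0\ge1$. Taylor expansion and $\ep_k\le C\omega_k$ give there
\[
\tilde t_0(x,x+\omega_k\nabla h_k)\le V_0-b_kU(x_1)+\omega_kX\cdot\nabla h_k+C_k\omega_k^2\le(1+C_k'\omega_k^2)V_0 .
\]
Outside $D_k$ the left side is at most $V_0$, because $h_k=0$ and $a\le1$. By Lemma \ref{LK}(d), the smooth function $(1-C_k'\omega_k^2)(\phi+\omega_kh_k)$ satisfies the eikonal inequality on $\R^2$, provided $\ep_k$ is small. It vanishes at $0$, so it is a lower bound for $d_F$. Let $z_k\in\ep_k\Z^2$ be a nearest point to $p_k$. If $\ep_k$ was chosen small enough, then $|z_k|\le\varrho_k-\sqrt{\ep_k}$ and
\[
d_F(z_k)\ge\phi(z_k)+c_k\omega_k .
\]

{\sl Step 3: Conclusion.} The function $d_F$ is bounded and Lipschitz on $\Sigma$. By \eqref{lower} with $z=z_k$ and by \eqref{choice}, for large $k$
\[
\bigl\|e^{(1-\alpha(\ep_k))d_F/\ep_k}u_k\bigr\|\ge c\sqrt{\ep_k}\,\exp\frac{c_k\omega_k-C\alpha(\ep_k)}{\ep_k}\ge c\,\ep_k^{\frac12-k}.\qedhere
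\]
\end{proof}

\end{document}
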